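\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf Trace-class approach to the generalised sine kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kitanine, Kozlowski, Maillet, Slavnov and Terras on the large $x$ behaviour of the Fredholm determinant of the generalised sine kernel on $[-q;q]$, constant term included. The tools are Neumann series, elementary properties of trace class operators and Cauchy's determinant. We use no Riemann--Hilbert problem and no earlier limit theorem for determinants. The data need only be smooth instead of holomorphic.
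\end{abstract}

\tableofcontents

\section{Introduction}

Fredholm determinants built on the sine kernel
\begin{equation}
 \frac{\sin \frac{x}{2}(\la-\mu)}{\pi(\la-\mu)}
\end{equation}
give the local eigenvalue statistics of large random matrices \cite{Gaudin} and correlation functions of impenetrable bosons \cite{JMMS}. In both settings one wants to know how they behave when $x$ is large.

If the kernel is multiplied by a constant of modulus less than one and restricted to an interval, the problem is one about Wiener--Hopf determinants whose symbol has two jumps. Its discrete version is older. Fisher and Hartwig \cite{FH} evaluated the Toeplitz determinant of a single pure jump by Cauchy's formula. General symbols with jumps were then treated by Basor \cite{Basor78,Basor79}, Basor and Helton \cite{BH} and B\"ottcher \cite{Bottcher}. In 1983 Basor and Widom \cite{BW} obtained the Wiener--Hopf analogue; for the sine kernel itself see also \cite{BB}.

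The study of interacting integrable models \cite{KKMSTb} calls for a wider class of kernels. The generalised sine kernel (GSK) is
\begin{equation}\label{GSK}
 V(\la,\mu)=\frac{\gamma\sqrt{F(\la)}\sqrt{F(\mu)}}{2i\pi(\la-\mu)}
 \big[e_+(\la)e_-(\mu)-e_-(\la)e_+(\mu)\big],
 \qquad e_\pm=e^{\pm(ixp+g)/2}.
\end{equation}
For non-linear $p$ it is no longer of Wiener--Hopf type. Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST} found the asymptotics of $\log\det[I+V]$ on $[-q;q]$ up to $o(1)$, by the steepest descent analysis of a matrix Riemann--Hilbert problem (RHP). The same method has since been applied to time-dependent kernels \cite{Koz,GKM} and to the critical case \cite{GIK}. On the whole real axis, where there are no endpoints, Slavnov \cite{Slavnov} solved the resolvent equation directly.

\bigskip

Our purpose is to prove the theorem of \cite{KKMST} without solving any problem near the endpoints. Call \emph{remainder} the difference between the logarithm of the determinant and its claimed asymptotics. We show that the limit of the remainder does not change when a \emph{continuous} function is added to the logarithm of the symbol $1+\gamma F\one_{[-q;q]}$. The symbol can therefore be cut down to $\eps$-neighbourhoods of the endpoints. There the kernel differs from a direct sum of two Dirichlet kernels by an operator whose trace norm is small with $\eps$, uniformly in $x$. For the Dirichlet kernel, a second continuous change of the symbol produces a Cauchy determinant.

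\bigskip

Section~\ref{sec-results} states the theorem and compares the proof with earlier ones. In Section~\ref{sec-circle} we formulate a version of the problem on the circle and prove two lemmas. This version is solved in Section~\ref{sec-transf} by the three steps just described. Section~\ref{sec-asympt} returns to the GSK. Two explicit computations are placed in the appendices.

\section{Setting of the problem and main result}\label{sec-results}

\subsection{Hypotheses and notations}\label{sec-hyp}

We let $V$ act on $L^2([-q;q])$ and suppose that
\begin{itemize}
\item $F$ and $g$ are smooth complex functions on $[-q;q]$;
\item $p$ is smooth and real on $[-q;q]$, with $p'>0$;
\item $\gamma\in\mathbb{C}$ and $|\gamma F|<1$ on $[-q;q]$.
\end{itemize}
These conditions follow from those of \cite[Section 2.1]{KKMST}. There $F$, $g$, $p$ are holomorphic near the interval and $|\gamma F|<1$. Moreover $p$ is real on the interval, injective (so $p'\neq0$) and preserves the upper half-plane (so $p'>0$).

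With the principal logarithm, put
\begin{equation}
 \nu(\la)=\frac{-1}{2i\pi}\log\big(1+\gamma F(\la)\big),\qquad
 \log\kappa(\la)=\int_{-q}^{q}\frac{\nu(\la)-\nu(\mu)}{\la-\mu}\,\dd\mu ,
\end{equation}
and write $\nu_\pm=\nu(\pm q)$, $p'_\pm=p'(\pm q)$. Let $G$ be the Barnes function and $G(1,z)=G(1+z)G(1-z)$. Its Weierstrass product \cite{Barnes} gives, for $|\Re z|<1$ and with Euler's constant $\gamma_E$,
\begin{equation}\label{Barnes}
 \log G(1,z)=-(1+\gamma_E)z^2+\sum_{m\ge1}
 \Big\{m\log\Big(1-\frac{z^2}{m^2}\Big)+\frac{z^2}{m}\Big\}.
\end{equation}
Finally, $\log\det[I+V]$ is defined by continuation of $\log\det[I+tV]$ along $t\in[0;1]$, starting from the value $0$. That this is possible for large $x$ is part of the theorem.

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 2.1]{KKMST}} for holomorphic data]\label{th-main}
Under the hypotheses of Section~\ref{sec-hyp}, as $x\to+\infty$,
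\begin{multline}\label{main}
 \log\det[I+V]=-\int_{-q}^{q}\nu(\la)\big[ixp'(\la)+g'(\la)\big]\dd\la
 +\sum_{\sigma=\pm}\Big\{\log G(1,\nu_\sigma)-\nu_\sigma^2\log(2qp'_\sigma x)\Big\}\\
 +\nu_+\log\kappa(q)-\nu_-\log\kappa(-q)
 +\frac12\int_{-q}^{q}\!\int_{-q}^{q}
 \frac{\nu'(\la)\nu(\mu)-\nu(\la)\nu'(\mu)}{\la-\mu}\,\dd\la\,\dd\mu+o(1).
\end{multline}
\end{theorem}

\subsection{Comparison with earlier proofs}

The proof in \cite{KKMST} opens lenses, builds two parametrices from confluent hypergeometric functions, and estimates the resolvent separately in the bulk and near the endpoints. It then evaluates integrals of products of these special functions and integrates in $\gamma$. The other proofs we know of for non-linear $p$ also go through a RHP. None of these steps occurs below. In exchange, the RHP gives the corrections to \eqref{main}, which we do not obtain.

Our closest predecessors are the operator proofs for Toeplitz and Wiener--Hopf determinants, and we borrow several of their ideas, though none of their theorems. Reducing a symbol with jumps to Cauchy determinants is the strategy of \cite{Basor79,Bottcher}, and the Wiener--Hopf case is in \cite{BW}. Formula \eqref{split} is a variant of Widom's identity for products of Toeplitz matrices, and we combine it with strong convergence as he did \cite{Widom}. Lemma~\ref{lem-trace} is an instance of the Helton--Howe trace formula \cite{HH}.

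The role of the part quadratic in $\nu$ has also been stressed recently. Bradinoff and Duits \cite{BD} separate it from the higher cumulants of a Toeplitz determinant, which they bound. Klich and Rajagopal \cite{KR} treat regular Toeplitz symbols by decoupling the two boundaries. For smooth $\nu$, the logarithmic energy \eqref{energy} is the functional of the effective form factor method \cite{Gamayun}.

What we add is the shrinking argument of Proposition~\ref{prop-shrink}, together with the observation that the preceding step works for a non-linear phase. Shrinking separates the jumps and straightens the phase at the same time, with no operator determinant to evaluate.

\section{The problem on the circle}\label{sec-circle}

We now introduce a family of determinants that contains both Toeplitz determinants and, after a change of variable, the GSK with $g=0$.

\subsection{Notations}

We use the following standard properties of the trace norm $\|\cdot\|_1$ and of determinants \cite[Chapters 2 and 3]{Simon}.
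\begin{itemize}
\item[(T1)] A smooth kernel $K$ on a product of closed arcs is of trace class. If $K$ is smooth on the whole torus and $u$ is a bounded function, then $\tr(uK)=\int u(\theta)K(\theta,\theta)\,\dd\theta$.
\item[(T2)] If $X_n\to X$ strongly and $K$ is of trace class, then $\|(X_n-X)K\|_1\to0$, uniformly for $K$ in a compact set for $\|\cdot\|_1$.
\item[(T3)] The map $K\mapsto\det[I+K]$ is Lipschitz on bounded sets for $\|\cdot\|_1$. Along a $C^1$ path with $I+K$ invertible, $\partial_s\log\det[I+K]=\tr\big(\partial_sK\,(I+K)^{-1}\big)$.
\end{itemize}
When $\|K\|<1$, we take $\log\det[I+K]=\tr\log(I+K)$, defined by the power series. Applying (T3) on a segment gives
\begin{equation}\label{Lip}
 \big|\log\det[I+K]-\log\det[I+K']\big|\le\frac{\|K-K'\|_1}{1-\rho}
 \qquad\text{if }\ \|K\|,\|K'\|\le\rho<1 .
\end{equation}

Let $\T=\R/2\pi\mathbb{Z}$. A function $u$ on $\T$, with Fourier coefficients $\hat u_j$, also denotes the operator of multiplication by $u$ on $L^2(\T)$. We call $u$ \emph{piecewise smooth} if it is smooth up to the endpoints on each arc of a finite partition. Let $P$ be the orthogonal projection on the span of the $e^{ij\theta}$, $j\ge0$, and $Q=I-P$. For smooth $u$, as one checks on exponentials, $[P,u]$ has the smooth kernel
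\begin{equation}\label{comm}
 [P,u](\theta,\theta')=\frac{u(\theta')-u(\theta)}{2\pi\,(1-e^{i(\theta-\theta')})},
 \qquad [P,u](\theta,\theta)=\frac{u'(\theta)}{2i\pi}.
\end{equation}

A \emph{phase} is a smooth map $\omega:\R\to\R$ with $\omega'>0$ and $\omega(\theta+2\pi)=\omega(\theta)+2\pi$. For an integer $n\geq 1$ set
\begin{equation}\label{def-S}
 \phi=e^{in\omega},\qquad S=P-\phi P\phi^{-1},\qquad
 S(\theta,\theta')=\frac{1-\phi(\theta)/\phi(\theta')}{2\pi\,(1-e^{i(\theta-\theta')})}.
\end{equation}
The operator $S$ is of trace class, and $\|S\|\le1$ because it is a difference of two orthogonal projections. For $\omega=\id$ it is the projection on $1,e^{i\theta},\dots,e^{i(n-1)\theta}$.

\subsection{The asymptotic formula on the circle}

The set
\[
 \Omega=\big\{z:\ |\Re z|<\tfrac14,\ |e^{-2i\pi z}-1|<1\big\}
 =\big\{z:\ |\Re z|<\tfrac14,\ 2\pi\Im z<\log(2\cos 2\pi\Re z)\big\}
\]
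contains $0$ and is convex, since $\log\cos$ is concave. In this section and the next, $\nu$ is an \emph{admissible} function on $\T$: it is piecewise smooth, and its values and one-sided limits lie in $\Omega$. Then $f_\nu=e^{-2i\pi\nu}-1$ satisfies $\|f_\nu\|_\infty<1$ and $\log(1+f_\nu)=-2i\pi\nu$. We put
\[
 \Phi_n(\nu;\omega)=\log\det[I+f_\nu S].
\]
Let $\beta_a=\nu(\theta_a+0)-\nu(\theta_a-0)$, $a=1,\dots,N$, be the jumps of $\nu$. The measure $\dd\nu=\nu'\dd\theta+\sum_a\beta_a\delta_{\theta_a}$ has total mass zero. Its logarithmic energy, with the self-interaction of the atoms left out, is
\begin{equation}\label{energy}
 \cE(\nu)=\iint_{\theta\ne\theta'}\log|e^{i\theta}-e^{i\theta'}|\;\dd\nu(\theta)\,\dd\nu(\theta').
\end{equation}
Define the remainder $\cR_n(\nu;\omega)$ by
\begin{equation}\label{def-R}
 \Phi_n(\nu;\omega)=-in\int_\T\nu\,\omega'\,\dd\theta+\cE(\nu)
 +\sum_{a=1}^N\Big\{\log G(1,\beta_a)-\beta_a^2\log\big(n\omega'(\theta_a)\big)\Big\}
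 +\cR_n(\nu;\omega).
\end{equation}

\begin{theorem}\label{th-circle}
For every phase $\omega$ and every admissible $\nu$, $\ \cR_n(\nu;\omega)\to0$ as $n\to\infty$.
\end{theorem}

\subsection{Two preparatory lemmas}

\begin{lemma}\label{lem-Hankel}
Let $k$ be continuous and piecewise smooth. Then $\hat k_j=O(j^{-2})$, the operators $PkQ$ and $QkP$ are of trace class, and
\begin{equation}\label{cross}
 \|Qk\phi P\|_1+\|P\phi^{-1}kQ\|_1=O(n^{-1/2}).
\end{equation}
Moreover $S\to P$ and $\phi^{-1}S\phi\to Q$ strongly as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $n\ge0$, $j\ge1$ and $\psi=n\omega+j\theta$. The function $\psi'/(n+j)$ is bounded away from $0$ and bounded in $C^2$, uniformly in $n$ and $j$. We integrate by parts twice. The first integration produces no boundary terms because $k$ is continuous, so
\[
 \int_\T k\,e^{i\psi}\,\dd\theta=i\int_\T(k/\psi')'\,e^{i\psi}\,\dd\theta=O\big((n+j)^{-2}\big).
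\]
Hence the entry of $Qk\phi P$ in column $m\ge0$ and row $-l\le-1$ is $O((n+m+l)^{-2})$. The trace norm is at most the sum of the $\ell^2$ norms of the columns, whence
\[
 \|Qk\phi P\|_1\le C\sum_{m\ge0}(n+m+1)^{-3/2}=O\big((n+1)^{-1/2}\big).
\]
Replacing $k$ by $\bar k$ and taking adjoints gives the rest of \eqref{cross}. The case $n=0$ gives the first two assertions.

For a trigonometric polynomial $u$, \eqref{cross} shows that $Q\phi u=(Qu\phi P)1$ and $P\phi^{-1}u=(P\phi^{-1}ue^{i\theta}Q)e^{-i\theta}$ tend to $0$. The contractions $P-S=\phi P\phi^{-1}$ and $Q-\phi^{-1}S\phi=\phi^{-1}Q\phi$ therefore tend strongly to $0$.
\end{proof}

The second lemma takes the place of the Wiener--Hopf factorisation. It requires no regularity of $f$.

\begin{lemma}\label{lem-trace}
Let $\Pi$ be $P$ or $Q$. Let $u$ and $f$ be bounded functions such that $[\Pi,u]$ is of trace class and $\|f\|_\infty<1$. Then
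\begin{equation}\label{HH}
 \tr\big([\Pi,u]\,(I+f\Pi)^{-1}f\big)=\tr\big([\Pi,u]\,\log(1+f)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is a trigonometric polynomial, and let $m\geq1$. Then $(f\Pi)^m-f^m\Pi$ has finite rank, so its commutator with $u$ has trace zero. Since $[f\Pi,u]=f[\Pi,u]$, the Leibniz rule and cyclicity give
\[
 m\,\tr\big((f\Pi)^{m-1}f\,[\Pi,u]\big)=\tr\,[(f\Pi)^m,u]=\tr\,[f^m\Pi,u]=\tr\big(f^m[\Pi,u]\big).
\]
The Fej\'er means of a bounded $f$ are uniformly bounded and converge to $f$ in $L^2$, hence strongly as operators. By (T2), the first and last members are therefore equal for every bounded $f$. Multiply by $(-1)^{m-1}/m$ and sum over $m$.
\end{proof}

\section{Transformations of the symbol}\label{sec-transf}

This section proves Theorem~\ref{th-circle}. The first step shows that only the jumps of $\nu$ matter. The second reduces the problem to one jump and $\omega=\id$. The third treats one example of that kind.

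\subsection{The first step: continuous perturbations}

\begin{prop}\label{prop-cont}
If $\nu_0$ and $\nu_1$ are admissible and $\eta=\nu_1-\nu_0$ is continuous, then $\cR_n(\nu_1;\omega)-\cR_n(\nu_0;\omega)\to0$.
\end{prop}

\begin{proof}
For $s\in[0;1]$ put $\nu_s=\nu_0+s\eta$, $f=f_{\nu_s}$, $h=-2i\pi\nu_s$ and $k=-2i\pi\eta$. By convexity of $\Omega$, $\|f\|_\infty\le\rho<1$ with $\rho$ independent of $s$. For a contraction $X$ write
\[
 M(X)=(I+fX)^{-1}f=\sum_{m\ge0}(-fX)^mf .
\]
The series shows that $M(X)$ is uniformly bounded and preserves strong convergence in $X$.

We have $\partial_sf=k(1+f)$ and $(1+f)S(I+fS)^{-1}=S+(I-S)M(S)S$. Thus (T3) yields
\begin{equation}\label{deriv}
 \partial_s\Phi_n(\nu_s;\omega)=\tr(kS)+\tr\big(Sk(I-S)\,M(S)\big),
 \qquad \tr(kS)=-in\int_\T\eta\,\omega'\,\dd\theta .
\end{equation}
Now $I-S=Q+\phi P\phi^{-1}$. Multiply the first term on the left by $Sk=(P-\phi P\phi^{-1})k$, and the second by $Sk=(\phi Q\phi^{-1}-Q)k$. This gives
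\begin{equation}\label{split}
 Sk(I-S)=PkQ+\phi\,(QkP)\,\phi^{-1}-\phi\,(P\phi^{-1}kQ)-(Qk\phi P)\,\phi^{-1}.
\end{equation}
By \eqref{cross}, the last two terms tend to $0$ in trace norm. Also $\phi^{-1}M(S)\phi=M(\phi^{-1}S\phi)$. By Lemma~\ref{lem-Hankel} and (T2), the second trace in \eqref{deriv} is thus bounded uniformly in $s$ and $n$, and converges to
\[
 \tr\big(PkQ\,M(P)\big)+\tr\big(QkP\,M(Q)\big).
\]

Write $k=k_++k_-$, where $k_+$ collects the frequencies $j\ge0$. Both functions are bounded, as $\hat k_j=O(j^{-2})$, and $PkQ=[P,k_+]$, $QkP=[Q,k_-]$. By Lemma~\ref{lem-trace} the limit equals
\[
 \tr(PkQh)+\tr(QkPh)=\sum_{j\in\mathbb{Z}}|j|\,\hat k_j\hat h_{-j}
 =2\iint\log|e^{i\theta}-e^{i\theta'}|\;\dd\eta(\theta')\,\dd\nu_s(\theta).
\]
The last equality follows from $\log|1-e^{i\theta}|=-\sum_{j\ne0}e^{ij\theta}/(2|j|)$: the $\theta'$-integral has an absolutely convergent Fourier series, which we integrate term by term against $\dd\nu_s$. Since $\dd\eta$ has no atoms, the right-hand side is $\partial_s\cE(\nu_s)$.

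The jumps of $\nu_s$ do not depend on $s$. We have therefore shown that $\partial_s\cR_n(\nu_s;\omega)\to0$ boundedly, and it remains to integrate over $s$.
\end{proof}

\subsection{The second step: shrinking to the jumps}

Let $\nu$ be admissible. Fix $\eps_0<\pi$ so small that the arcs $J_a^\eps=[\theta_a-\eps;\theta_a+\eps]$ are disjoint for $\eps\le\eps_0$, and put
\[
 \nu_a^\eps(\theta)=\nu(\theta)\,\max\big(0,\,1-|\theta-\theta_a|/\eps\big),\qquad
 \nu^\eps=\sum_a\nu_a^\eps .
\]
These functions take their values in a compact subset of $\Omega$ independent of $\eps$, and $\nu-\nu^\eps$ is continuous.

\begin{prop}\label{prop-shrink}
One has
\[
 \lim_{\eps\to0}\ \sup_{n\ge1}\ \Big|\cR_n(\nu^\eps;\omega)-\sum_a\cR_n(\nu_a^\eps\circ\omega^{-1};\id)\Big|=0 .
\]
\end{prop}

\begin{proof}
We compare the two sides term by term in \eqref{def-R}. The integrals proportional to $n$ agree exactly, by the substitution $y=\omega(\theta)$, and so do the Barnes terms.

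\emph{The determinants.} Let $\one_a$ be the indicator of $J_a^\eps$, $\one=\sum_a\one_a$ and $f=f_{\nu^\eps}$. Then $f=\one f$, and $\|f\|_\infty\le\rho<1$ with $\rho$ independent of $\eps$. The unitary map $u\mapsto\sqrt{\omega'}\,u\circ\omega$ carries the operator \eqref{def-S} with phase $\id$ to the contraction
\[
 \tilde S(\theta,\theta')=\sqrt{\omega'(\theta)\omega'(\theta')}\;
 \frac{1-\phi(\theta)/\phi(\theta')}{2\pi\,(1-e^{i(\omega(\theta)-\omega(\theta'))})}.
\]
Consequently
\[
 \Phi_n(\nu^\eps;\omega)=\log\det[I+f\,\one S\one],\qquad
 \sum_a\Phi_n(\nu_a^\eps\circ\omega^{-1};\id)=\log\det\Big[I+f\sum_a\one_a\tilde S\one_a\Big].
\]
The two contractions that occur here differ by $\one(L-\phi L\phi^{-1})\one$, where $L$ has the kernel
\[
 L(\theta,\theta')=\frac1{2\pi}\bigg[\frac1{1-e^{i(\theta-\theta')}}
 -\delta_{ab}\,\frac{\sqrt{\omega'(\theta)\omega'(\theta')}}{1-e^{i(\omega(\theta)-\omega(\theta'))}}\bigg]
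 \quad\text{on } J_a^{\eps_0}\times J_b^{\eps_0},
\]
and vanishes elsewhere. For $a=b$, both fractions equal $i/(\theta-\theta')$ plus a smooth function. So $L$ is smooth on each product of arcs, hence of trace class, and it depends on neither $n$ nor $\eps$. By \eqref{Lip}, the two logarithms differ by at most $2\|\one L\|_1/(1-\rho)$. This tends to $0$ with $\eps$ by (T2).

\emph{The energies.} The function
\[
 \ell(\theta,\theta')=\log|e^{i\theta}-e^{i\theta'}|-\delta_{ab}\log|e^{i\omega(\theta)}-e^{i\omega(\theta')}|
\]
is smooth on $J_a^{\eps_0}\times J_b^{\eps_0}$, and $\ell(\theta_a,\theta_a)=-\log\omega'(\theta_a)$. Restoring the diagonal and integrating by parts in both variables, we get
\[
 \cE(\nu^\eps)-\sum_a\cE(\nu_a^\eps\circ\omega^{-1})
 =\iint_{\theta\ne\theta'}\ell\;\dd\nu^\eps\dd\nu^\eps
 =\sum_a\beta_a^2\log\omega'(\theta_a)
 +\iint\partial_\theta\partial_{\theta'}\ell\;\,\nu^\eps(\theta)\nu^\eps(\theta')\,\dd\theta\,\dd\theta' .
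\]
The last integral is $O(\eps^2)$. The sum before it cancels the terms $-\beta_a^2\log\omega'(\theta_a)$ of \eqref{def-R}.
\end{proof}

\subsection{The last step: one jump and a linear phase}

\begin{prop}\label{prop-one}
If $\nu$ is admissible and has a single jump, then $\cR_n(\nu;\id)\to0$.
\end{prop}

\begin{proof}
By rotation we may place the jump $\beta$ at $0$. The affine function on $]0;2\pi[$ with the same limits as $\nu$ at both ends is admissible, because $\Omega$ is convex. By Proposition~\ref{prop-cont} we may replace $\nu$ by this function:
\[
 \nu(\theta)=\hat\nu_0-\beta\,\frac{\theta-\pi}{2\pi},\qquad 0<\theta<2\pi,\qquad |\Re\beta|<\tfrac12 .
\]
Then $\dd\nu=\beta(\delta_0-\dd\theta/2\pi)$, and $\cE(\nu)=0$ since $\log|1-e^{i\theta}|$ has mean zero.

For $\omega=\id$, $\det[I+f_\nu S]$ is the $n\times n$ Toeplitz determinant of $e^{-2i\pi\hat\nu_0}e^{i\beta(\theta-\pi)}$. The $j$-th Fourier coefficient of $e^{i\beta(\theta-\pi)}$ is $\sin(\pi\beta)/(\pi(\beta-j))$. Lemma~\ref{lem-Cauchy} therefore gives
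\[
 \Phi_n(\nu;\id)=-2i\pi n\hat\nu_0+\sum_{m\ge1}\min(m,n)\log\Big(1-\frac{\beta^2}{m^2}\Big).
\]
The branches agree because, along $t\nu$ with $t\in[0;1]$, both sides are continuous and start from $0$. By the same lemma, the sum equals $\log G(1,\beta)-\beta^2\log n+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-circle}]
For fixed $\eps$, Proposition~\ref{prop-cont} gives $\cR_n(\nu;\omega)-\cR_n(\nu^\eps;\omega)\to0$, and Proposition~\ref{prop-one} gives $\cR_n(\nu_a^\eps\circ\omega^{-1};\id)\to0$. Hence $\limsup_n|\cR_n(\nu;\omega)|$ is at most the supremum in Proposition~\ref{prop-shrink}. Let $\eps\to0$.
\end{proof}

\section{Asymptotic behaviour of $\log\det[I+V]$}\label{sec-asympt}

We now deduce Theorem~\ref{th-main}. From here on, $\nu$ is again the function of Section~\ref{sec-hyp}.

\subsection{From the interval to the circle}

The map $\la(\theta)=\tan(\theta/2)$ sends $J=[-\theta_*;\theta_*]$, $\theta_*=2\arctan q<\pi$, onto $[-q;q]$. It satisfies
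\begin{equation}\label{Mobius}
 \frac{\sqrt{\la'(\theta)\la'(\theta')}}{\la(\theta)-\la(\theta')}=\frac1{2\sin\frac{\theta-\theta'}2}.
\end{equation}
Let $\tilde\nu=\nu\circ\la$ on $J$ and $\tilde\nu=0$ elsewhere. This function is admissible, and $f=f_{\tilde\nu}$ equals $\gamma F\circ\la$ on $J$ and vanishes elsewhere.

Choose $c>0$ with $c\,(p(q)-p(-q))<2\pi$. Then $c\,p\circ\la$ extends from $J$ to a phase $\omega$. Write $x=c\,(n+\tau)$ with $n$ an integer and $0\le\tau<1$. Take smooth functions $\tilde g$, $\tilde\omega$ on $\T$ that agree on $J$ with $g\circ\la$ and $\omega$, and put $g_\tau=\tilde g+i\tau\tilde\omega$. Thus $e_+^2\circ\la=\phi\,e^{g_\tau}$ on $J$.

Consider the operator
\[
 S_\tau=P-\phi\,e^{g_\tau}Pe^{-g_\tau}\phi^{-1}.
\]
By \eqref{comm} and \eqref{Mobius}, with $\la=\la(\theta)$, $\mu=\la(\theta')$ and $w(\theta)=e_+(\la(\theta))\,e^{-i\theta/2}$, its kernel on $J\times J$ is
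\[
 \frac{w(\theta)}{w(\theta')}\,\sqrt{\la'(\theta)\la'(\theta')}\;
 \frac{e_+(\la)e_-(\mu)-e_-(\la)e_+(\mu)}{2i\pi(\la-\mu)} .
\]
The factor $w(\theta)/w(\theta')$ drops out of the Fredholm series, and $\sqrt{F(\la)}\sqrt{F(\mu)}$ may be replaced there by $F(\la)$. Hence, for all $t$,
\begin{equation}\label{transplant}
 \det[I+tV]=\det[I+tfS_\tau].
\end{equation}

\subsection{The dependence on $g$}

\begin{prop}\label{prop-g}
As $n\to\infty$, uniformly in $\tau\in[0;1]$ and in complex $t$ with $|t|\le1$,
\[
 \frac{\det[I+tfS_\tau]}{\det[I+tfS]}\longrightarrow
 \exp\Big\{\frac1{2i\pi}\int_\T g_\tau'\,\log(1+tf)\,\dd\theta\Big\}.
\]
\end{prop}

\begin{proof}
We have $S_\tau=S+\phi K_\tau\phi^{-1}$, where $K_\tau=P-e^{g_\tau}Pe^{-g_\tau}=[P,e^{g_\tau}]e^{-g_\tau}$. By \eqref{comm}, the kernel of $K_\tau$ is smooth in $(\tau,\theta,\theta')$, so the $K_\tau$ form a compact set in trace norm. After conjugation by $\phi$, the ratio becomes
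\[
 \det\big[I+(I+tf\phi^{-1}S\phi)^{-1}\,tfK_\tau\big].
\]
Expand the inverse in its Neumann series and put $A=I+tfQ$. By Lemma~\ref{lem-Hankel}, (T2) and (T3), the ratio converges uniformly to
\[
 \det[I+A^{-1}tfK_\tau]=\det\big[A^{-1}e^{g_\tau}Ae^{-g_\tau}\big].
\]
To evaluate this limit, let $B_s=A^{-1}e^{sg_\tau}Ae^{-sg_\tau}$, so that $B_0=I$. Then
\[
 B_s^{-1}\partial_sB_s=e^{sg_\tau}A^{-1}[g_\tau,A]\,e^{-sg_\tau},\qquad [g_\tau,A]=-tf\,[Q,g_\tau].
\]
By Lemma~\ref{lem-trace} and \eqref{comm}, for every $s$,
\[
 \partial_s\log\det B_s=-\tr\big([Q,g_\tau]A^{-1}tf\big)
 =\tr\big([P,g_\tau]\log(1+tf)\big)=\frac1{2i\pi}\int_\T g_\tau'\log(1+tf)\,\dd\theta .
\]
Integrate from $s=0$ to $s=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

The limit in Proposition~\ref{prop-g} is bounded away from zero, and $\det[I+tfS]\neq0$ because $\|tfS\|<1$. So for large $x$ the determinant \eqref{transplant} does not vanish on $t\in[0;1]$, and we can take continuous logarithms:
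\[
 \log\det[I+V]=\Phi_n(\tilde\nu;\omega)-\int_\T\tilde\nu\,g_\tau'\,\dd\theta+o(1).
\]
We insert \eqref{def-R} and apply Theorem~\ref{th-circle}. The terms linear in $\nu$ add up to
\[
 -\int_J\tilde\nu\,(in\omega'+g_\tau')\,\dd\theta=-\int_{-q}^q\nu\,(ixp'+g')\,\dd\la .
\]
The jumps of $\tilde\nu$ are $\mp\nu_\pm$ at $\pm\theta_*$, and $n\omega'(\pm\theta_*)=xp'_\pm\la'(\theta_*)\,(1+O(1/x))$. As $G(1,z)$ is even, they contribute
\[
 \sum_{\sigma=\pm}\Big\{\log G(1,\nu_\sigma)-\nu_\sigma^2\log\big(xp'_\sigma\la'(\theta_*)\big)\Big\}+o(1).
\]
Adding the value of $\cE(\tilde\nu)$ given by Lemma~\ref{lem-energy}, we obtain \eqref{main}. \qed

\begin{rem}
The $o(1)$ in \eqref{main} is uniform for $\gamma$ in compact subsets of the disc $|\gamma|\,\|F\|_\infty<1$. Indeed, Proposition~\ref{prop-g} is uniform in $t$. Moreover $\cR_n(\tilde\nu;\omega)$ is holomorphic in $\gamma$, and the estimates of Section~\ref{sec-transf}, with one fixed $\eps$, bound it uniformly in $n$ and locally uniformly in $\gamma$. Vitali's theorem then applies. In particular \eqref{main} may be differentiated in $\gamma$, as is done in \cite{KKMST} to study multiple integrals.
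\end{rem}

\section*{Conclusion}

The terms of \eqref{main} have separate origins. The linear terms are traces. The double integral and the function $\kappa$ are parts of one logarithmic energy. The Barnes functions and the power of $x$ come from one Cauchy determinant for each endpoint.

The argument relies on $|\gamma F|<1$ and says nothing about the critical case treated in \cite{GIK}. It also gives no rate of convergence, and it does not reach the oscillating corrections found in \cite{KKMST}.

\appendix

\section{Cauchy's determinant and the Barnes function}

The following computation goes back to \cite{FH}.

\begin{lemma}\label{lem-Cauchy}
For $0<|\beta|$ and $|\Re\beta|<1/2$,
\[
 \det\Big[\frac{\sin\pi\beta}{\pi(\beta-j+l)}\Big]_{j,l=0}^{n-1}
 =\prod_{m\ge1}\Big(1-\frac{\beta^2}{m^2}\Big)^{\min(m,n)} .
\]
Moreover, as $n\to\infty$,
\[
 \sum_{m\ge1}\min(m,n)\log\Big(1-\frac{\beta^2}{m^2}\Big)=\log G(1,\beta)-\beta^2\log n+o(1).
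\]
\end{lemma}

\begin{proof}
Cauchy's formula reads
\[
 \det\Big[\frac1{x_j+y_l}\Big]=\frac{\prod_{j<l}(x_l-x_j)(y_l-y_j)}{\prod_{j,l}(x_j+y_l)} .
\]
For $x_j=\beta-j$ and $y_l=l$ it gives $\beta^{-n}\prod_{m=1}^{n-1}(1-\beta^2/m^2)^{m-n}$. Multiplying by $(\sin(\pi\beta)/\pi)^n=\beta^n\prod_{m\ge1}(1-\beta^2/m^2)^n$ proves the first claim. The sum in the second claim is
\[
 \sum_{m\le n}\Big\{m\log\Big(1-\frac{\beta^2}{m^2}\Big)+\frac{\beta^2}m\Big\}
 -\beta^2\sum_{m\le n}\frac1m+n\sum_{m>n}\log\Big(1-\frac{\beta^2}{m^2}\Big).
\]
The last two terms equal $-\beta^2(\log n+\gamma_E)-\beta^2+o(1)$, and \eqref{Barnes} concludes the proof.
\end{proof}

\section{The logarithmic energy of the interval}

\begin{lemma}\label{lem-energy}
With the notations of Section~\ref{sec-asympt},
\begin{multline*}
 \cE(\tilde\nu)=(\nu_+^2+\nu_-^2)\log\frac{\la'(\theta_*)}{2q}
 +\nu_+\log\kappa(q)-\nu_-\log\kappa(-q)\\
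 +\frac12\int_{-q}^q\!\int_{-q}^q\frac{\nu'(\la)\nu(\mu)-\nu(\la)\nu'(\mu)}{\la-\mu}\,\dd\la\,\dd\mu .
\end{multline*}
\end{lemma}

\begin{proof}
The image of $\dd\tilde\nu$ on the line is $\dd m=\nu'\dd\la+\nu_-\delta_{-q}-\nu_+\delta_q$. By \eqref{Mobius},
\[
 \log|e^{i\theta}-e^{i\theta'}|=\log|\la(\theta)-\la(\theta')|-\tfrac12\log\la'(\theta)-\tfrac12\log\la'(\theta').
\]
Since the total mass is zero, the last two terms contribute to \eqref{energy} only through the omitted diagonal. Thus
\[
 \cE(\tilde\nu)=(\nu_+^2+\nu_-^2)\log\la'(\theta_*)+\iint_{\la\ne\mu}\log|\la-\mu|\,\dd m(\mu)\,\dd m(\la).
\]
For $|\la|<q$, an integration by parts gives the inner integral:
\[
 U(\la)=\mathrm{p.v.}\!\int_{-q}^q\frac{\nu(\mu)}{\la-\mu}\,\dd\mu
 =\nu(\la)\log\frac{q+\la}{q-\la}-\log\kappa(\la).
\]
The part $\nu'\dd\la$ of $\dd m(\la)$ contributes $\int\nu'U\,\dd\la$. Symmetrising in $\la$ and $\mu$ turns this into the last term of the statement. Each atom sees the potential $U$ with its own term removed, so the atoms at $q$ and $-q$ contribute
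\begin{align*}
 -\nu_+\lim_{\la\to q}\big[U(\la)+\nu_+\log(q-\la)\big]&=\nu_+\log\kappa(q)-\nu_+^2\log 2q,\\
 \nu_-\lim_{\la\to-q}\big[U(\la)-\nu_-\log(q+\la)\big]&=-\nu_-\log\kappa(-q)-\nu_-^2\log 2q .
\end{align*}
The sum of these contributions is the stated formula.
\end{proof}

\end{document}
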